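\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ccl}{ccl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{A short proof that edge expanders have large complete minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Krivelevich and Nenadov, Li, Xu and Zhou recently proved that every $n$-vertex graph with maximum degree at most $d$ and Cheeger constant at least $\eps d$ has a complete minor of order $\Omega_\eps(\sqrt{nd/\log d})$. We give a short proof whose only outside ingredient is the discrete Cheeger inequality. It holds for all $n\ge2$ and $d\ge3$, and gives an explicit constant that is polynomial in $\eps$.
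\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are natural. For disjoint vertex sets $A,B$, let $e(A,B)$ be the number of edges between them, and call them \emph{adjacent} if $e(A,B)>0$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. The order $\ccl(G)$ of a largest complete minor of $G$ is the largest number of disjoint, pairwise adjacent, connected sets, which are called \emph{branch sets}. The \emph{Cheeger constant} of $G=(V,E)$ is
\[
 h(G)=\min_{0<|S|\le |V|/2}\frac{e(S,V\setminus S)}{|S|}.
\]
Taking $|S|=1$ shows that every degree is at least $h(G)$.

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $d\ge3$. If $G$ has $n\ge2$ vertices, maximum degree at most $d$, and $h(G)\ge\eps d$, then
\[
 \ccl(G)\ge10^{-13}\,\eps^9\sqrt{\frac{nd}{\log d}}.
\]
\end{theorem}

\paragraph{Previous results.}
Under these hypotheses, Krivelevich and Nenadov~\cite{KN} proved that $\ccl(G)=\Omega_\eps(\sqrt n)$. They obtained $\Omega_\eps(\sqrt{nd/\log d})$ under the additional assumption that $e(S,V\setminus S)\ge(\frac12+\eps)d|S|$ whenever $|S|\le\eps n$, and asked whether this assumption can be dropped. Random graphs show that this order of magnitude is best possible~\cite{FKO,KN}.

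Li, Xu and Zhou~\cite{LXZ} answered the question by proving Theorem~\ref{thm:main} for $n\ge n_0(\eps)$, with an unspecified constant $\beta(\eps)>0$. To our knowledge, theirs is the only previous proof. Wang and Yang~\cite{WY} followed the same approach to find a minor of average degree $\Omega(\eps^8\sqrt{nd})$.

The proof in~\cite{LXZ} builds a family of connected sets with large neighbourhoods, then thins it and trims the neighbourhoods so that most of them survive any small deletion. It then builds a second family of connected sets to link up the first. It treats four ranges of $d$. It also quotes the Kostochka--Thomason theorem~\cite{Kos,Tho} and three results of~\cite{KN}: a random walk estimate, a connected hitting set lemma, and the $\Omega_\eps(\sqrt n)$ theorem.

\paragraph{What is new.}
Our contribution is a simpler proof; the explicit constant and the removal of $n_0$ are by-products. We use one family of sets, two lemmas and two ranges of $d$, and we assume no result about minors.

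Krivelevich and Nenadov build branch sets of size about $\ell\approx\sqrt{n\log d/d}$ one at a time, inside an expanding set $U$ of unused vertices. A branch set that sends few \emph{edges} to $U$ can be discarded. To attach the next branch set, however, each old one must have $\Omega(d\ell)$ \emph{distinct neighbours} in $U$. Their additional assumption bridges this gap. They remark~\cite[Section~4]{KN} that one could instead assume that no set of size about $\ell$ concentrates its edges on few vertices.

Our main observation is that this is needed only for the branch sets, and that the trace of a random walk provides it automatically. Write $\deg_B(v)$ for the number of neighbours of $v$ in $B$. When $d\ell=O(n)$, we can choose each branch set $B$ so that
\[
 \sum_{v\in U}\deg_B(v)^2=O_\eps(d\ell).
\]
This bound persists however $U$ shrinks later, and by Cauchy--Schwarz it turns $\Omega(d\ell)$ edges into $\Omega(d\ell)$ neighbours. When $d\ell$ is much larger than $n$, the same walk dominates almost all of $U$, and a union bound replaces the Kostochka--Thomason theorem.

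\paragraph{Borrowed ideas.}
The extremal partition in Section~\ref{sec:end} is taken from~\cite{KN}, and goes back to~\cite{AST,PRS}. Building branch sets from random walks is an idea of Krivelevich and Sudakov~\cite{KS}, and completing a walk by shortest paths is from~\cite{KN}. The use of almost dominating sets in the dense case is in the spirit of proofs of the Kostochka--Thomason theorem, such as~\cite{AKS}.

\section{Random walks}

We use the discrete Cheeger inequality in the following form~\cite[Lemma~3.3]{SJ}. If $P$ is the transition matrix of an ergodic Markov chain on $N\ge2$ states and $P$ is symmetric, then its second largest eigenvalue is at most $1-\Phi^2/2$, where
\[
 \Phi=\min_{0<|S|\le N/2}\frac1{|S|}\sum_{x\in S,\ y\notin S}P(x,y).
\]

The three estimates below are essentially known: for (a) see~\cite[Theorem~5.4]{MORSS}, part (b) is the usual second moment bound, and (c) is a variant of a calculation in~\cite[Lemma~3.1]{KN}. We prove them in full.

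\begin{lemma}\label{lem:walk}
Let $0<\alpha\le1$ and $\gamma=\alpha^2/8$. Let $H$ be a graph on $N\ge2$ vertices with maximum degree at most $d$ and $h(H)\ge\alpha d>0$. Let $x_0,\dots,x_\ell$, with $\ell\ge1$, be the random walk that starts at a uniformly random vertex and at each step moves to each neighbour with probability $1/(2d)$, staying put otherwise. Put $R=\{x_0,\dots,x_\ell\}$. For every $W\subseteq V(H)$, with $w=|W|/N$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Pr(R\cap W=\emptyset)\le(1-w)e^{-\gamma\ell w}$.
\item The number $Z$ of indices $j$ with $x_j\in W$ satisfies $\E Z^2\le4\ell w(\ell w+1/\gamma)$.
\item If $\gamma\ell w\ge1$, then $\E\dist_H(R,W)\le(2/\alpha)e^{-\gamma\ell w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transition matrix $P$ is symmetric with diagonal entries at least $1/2$, so its eigenvalues are nonnegative and every $x_j$ is uniform. Since $\Phi\ge\alpha/2$, its eigenvalues on the vectors of sum zero are at most $1-\gamma$. Hence, for every vector $g$ and integer $t\ge0$,
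\begin{equation}\label{eq:gap}
 0\le g^{\mathsf T}P^tg\le(1-\gamma)^t\|g\|_2^2
   +\bigl(1-(1-\gamma)^t\bigr)\frac{\bigl(\sum_v g(v)\bigr)^2}{N}.
\end{equation}

(a) If $g$ vanishes on $W$, then $(\sum_vg(v))^2\le(1-w)N\|g\|_2^2$. So by~\eqref{eq:gap} with $t=1$, the matrix $Q$ obtained from $P$ by deleting the rows and columns of $W$ has all its eigenvalues in $[0,1-\gamma w]$. The walk avoids $W$ with probability $\mathbf 1^{\mathsf T}Q^\ell\mathbf 1/N\le(1-w)(1-\gamma w)^\ell$.

(b) Taking $g=\mathbf 1_W$ in~\eqref{eq:gap} gives $\Pr(x_i,x_j\in W)\le(1-\gamma)^{|i-j|}w+w^2$. Summing over $i$ and $j$ gives $\E Z^2\le2(\ell+1)w/\gamma+(\ell+1)^2w^2$, and $\ell+1\le2\ell$.

(c) Let $w_r$ be the fraction of vertices within distance $r$ of $W$, and let $\varphi(x)=(1-x)e^{-\gamma\ell x}$. Expansion and the degree bound give $w_{r+1}\ge w_r+\alpha\min\{w_r,1-w_r\}$. If $w_r\le1/2$, then $\gamma\ell w_{r+1}\ge\gamma\ell w_r+\alpha$. Otherwise $1-w_{r+1}\le(1-\alpha)(1-w_r)$. In both cases $\varphi(w_{r+1})\le e^{-\alpha}\varphi(w_r)$, so by (a),
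\[
 \E\dist_H(R,W)=\sum_{r\ge0}\Pr\bigl(\dist_H(R,W)>r\bigr)
 \le\sum_{r\ge0}\varphi(w_r)
 \le\frac{\varphi(w)}{1-e^{-\alpha}}
 \le\frac2\alpha e^{-\gamma\ell w}.\qedhere
\]
\end{proof}

\section{Adding one branch set}

From now on, $G=(V,E)$ is as in Theorem~\ref{thm:main}. Its minimum degree is at least $\eps d$, so $\eps\le1$ and $n>\eps d$. Put
\[
 \alpha=\frac\eps4,\qquad
 \gamma=\frac{\alpha^2}8,\qquad
 K=\frac{100}{\alpha^2\gamma},\qquad
 \ell=\left\lceil K^2\sqrt{\frac{n\log d}{d}}\,\right\rceil,\qquad
 \lambda=\frac{\alpha\gamma d\ell}{n}.
\]
The number inside the ceiling is at least $K^2\sqrt\eps\ge1$. Therefore
\begin{equation}\label{eq:ell}
 d\ell^2\ge K^4n\log d
 \qquad\text{and}\qquad
 \ell\le2K^2\sqrt{\frac{n\log d}{d}}.
\end{equation}

We are in the \emph{sparse case} if $\lambda<4$, and in the \emph{dense case} otherwise. For sets $B,U\subseteq V$, not necessarily disjoint, say that $B$ is \emph{spread over $U$} if
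\begin{itemize}
\item in the sparse case, $|B|\ge\ell/K$ and $\sum_{v\in U}\deg_B(v)^2\le Kd\ell$;
\item in the dense case, at most $e^{-\lambda}n$ vertices of $U$ have no neighbour in $B$.
\end{itemize}
In either case, \emph{a set that is spread over $U$ is spread over every subset of $U$}.

\begin{lemma}\label{lem:step}
Let $U\subseteq V$ satisfy $|U|>n/2$ and $h(G[U])\ge\alpha d$. Let $0\le q\le\alpha n/(9\ell)$, and let $B_1,\dots,B_q\subseteq V\setminus U$ be spread over $U$, with $e(B_i,U)\ge\alpha d|B_i|$ for each $i$. Then there is a connected set $B\subseteq U$ with $|B|\le3\ell$ that is spread over $U$ and adjacent to every $B_i$.
\end{lemma}

\begin{proof}
Put $H=G[U]$ and $N=|U|$, and run the walk of Lemma~\ref{lem:walk} in $H$. Its trace $R$ is connected and has at most $\ell+1\le2\ell$ vertices. Every neighbourhood in $H$ has size between $\alpha d$ and $d$. Also $n\le d\ell^2$ by~\eqref{eq:ell}, so $q\le\alpha d\ell/9$.

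\medskip\noindent\emph{Sparse case.}
Let $W_i$ be the set of vertices of $U$ with a neighbour in $B_i$. By Cauchy--Schwarz,
\[
 |W_i|\ge\frac{e(B_i,U)^2}{\sum_{v\in U}\deg_{B_i}(v)^2}
 \ge\frac{(\alpha d\ell/K)^2}{Kd\ell}=\frac{\alpha^2d\ell}{K^3}.
\]
Thus $\gamma\ell|W_i|/N\ge\alpha^2\gamma K\log d=100\log d$ by~\eqref{eq:ell}. Join $R$ to each $W_i$ by a shortest path in $H$, and let $T$ be the set of vertices of these paths outside $R$. Then $B=R\cup T$ is connected and adjacent to every $B_i$. By Lemma~\ref{lem:walk}(c),
\[
 \E|T|\le q\cdot\frac2\alpha\,d^{-100}\le\frac{\ell}{3d}.
\]
For $v\in U$, let $f(v)$ be the number of indices $j$ for which $x_j$ is a neighbour of $v$. Since $\lambda<4$ and $N>n/2$, we have $d\ell/N<8/(\alpha\gamma)$. So Lemma~\ref{lem:walk}(b), applied to each neighbourhood in $H$, gives
\[
 \E\sum_{v\in U}f(v)^2
 \le4d\ell\Bigl(\frac{d\ell}{N}+\frac1\gamma\Bigr)
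 \le\frac{33d\ell}{\alpha\gamma}
 \le\frac{\alpha Kd\ell}{3}.
\]
By Markov's inequality, with probability at least $1/3$ we have both
\[
 |T|\le\ell/d
 \qquad\text{and}\qquad
 \sum_{v\in U}f(v)^2\le\alpha Kd\ell.
\]
Fix such a walk. Then $|B|\le3\ell$, and it remains to check that $B$ is spread over $U$. We have $\deg_B(v)\le f(v)+\deg_T(v)$ and $\sum_v\deg_T(v)^2\le d\sum_v\deg_T(v)\le d^2|T|\le d\ell$. As $\alpha\le1/4$, it follows that
\[
 \sum_{v\in U}\deg_B(v)^2\le2\alpha Kd\ell+2d\ell\le Kd\ell.
\]
Finally, let $m(x)$ be the number of indices $j$ with $x_j=x$. Then $f(v)$ is the sum of $m(x)$ over the neighbours $x$ of $v$, so
\[
 \alpha Kd\ell\ge\sum_{v\in U}f(v)^2
 \ge\sum_{x\in R}\deg_U(x)\,m(x)^2
 \ge\alpha d\,\frac{(\ell+1)^2}{|R|},
\]
where the last step is Cauchy--Schwarz. Hence $|B|\ge|R|\ge\ell/K$.

\medskip\noindent\emph{Dense case.}
By Lemma~\ref{lem:walk}(a), a given vertex of $U$ has no neighbour in $R$ with probability at most $e^{-\gamma\ell\alpha d/N}\le e^{-\lambda}$. So we can fix a walk for which $R$ is spread over $U$. The set $A$ of vertices of $U$ with a neighbour in $R$ then has size at least $n/2-e^{-4}n\ge n/4$.

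Form $B$ by adding to $R$ a sample of $\ell$ independent uniformly random vertices of $A$. Then $B$ is connected and spread over $U$, and $|B|\le3\ell$. Since $B_i$ is spread over $U$, each sampled vertex has no neighbour in $B_i$ with probability at most $4e^{-\lambda}\le e^{-\lambda/2}$. Now $\lambda\ell/4\ge\ell$, and also $\lambda\ell/4\ge\log d$ by~\eqref{eq:ell}. So the probability that some $B_i$ is not adjacent to $B$ is at most
\[
 qe^{-\lambda\ell/2}\le d\ell\cdot e^{-\ell}d^{-1}<1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Consider all partitions $V=D\cup B_1\cup\dots\cup B_q\cup U$, with $q\ge0$ and with $D$ and $U$ allowed to be empty, such that
\begin{enumerate}[label=(\roman*)]
\item $|D|\le2n/3$ and $e(D,U)\le\alpha d|D|$;
\item the sets $B_i$ are connected, pairwise adjacent, spread over $U$, and of size at most $3\ell$.
\end{enumerate}
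The partition with $U=V$ is one of them. Choose one with $|D|$ maximum and, subject to this, with $q$ maximum. We claim that $q>\alpha n/(9\ell)$.

Suppose not. Then $Y=B_1\cup\dots\cup B_q$ has size at most $\alpha n/3\le n/12$. Since $n-|D|\ge|D|/2$ and $h(G)\ge4\alpha d$,
\[
 2\alpha d|D|\le e(D,V\setminus D)=e(D,U)+e(D,Y)\le\alpha d|D|+d|Y|.
\]
Hence $|D|\le|Y|/\alpha\le n/3$, and so $|U|>n/2$. The maximality of $|D|$ now gives the other hypotheses of Lemma~\ref{lem:step}.
\begin{itemize}
\item We have $e(B_i,U)\ge\alpha d|B_i|$ for every $i$. Otherwise, remove $B_i$ from the list and add it to $D$. This preserves (i) and (ii), since $|D\cup B_i|\le n/3+n/12$.
\item We have $h(G[U])\ge\alpha d$. Otherwise, some $S\subseteq U$ with $0<|S|\le|U|/2$ has $e(S,U\setminus S)<\alpha d|S|$. Moving $S$ from $U$ to $D$ preserves (i) and (ii), since $|D\cup S|\le(n+|D|)/2\le2n/3$ and
\[
 e(D\cup S,U\setminus S)\le e(D,U)+e(S,U\setminus S)\le\alpha d|D\cup S|.
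\]
\end{itemize}
Let $B_{q+1}\subseteq U$ be the set given by Lemma~\ref{lem:step}. Add it to the list and replace $U$ by $U\setminus B_{q+1}$. This preserves (i) and (ii) and leaves $D$ unchanged, contradicting the maximality of $q$.

The claim follows. By~\eqref{eq:ell} and $K=800\alpha^{-4}$,
\[
 \ccl(G)\ge q>\frac{\alpha n}{9\ell}
 \ge\frac{\alpha}{18K^2}\sqrt{\frac{nd}{\log d}}
 =\frac{(\eps/4)^9}{18\cdot800^2}\sqrt{\frac{nd}{\log d}}
 \ge10^{-13}\,\eps^9\sqrt{\frac{nd}{\log d}}.
\]
This proves Theorem~\ref{thm:main}.\qed

\end{document}
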